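\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\chr}{\operatorname{char}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Irreducibility of modular characters]{On the irreducibility of modular characters\\ of simply laced groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of type $A$, $D$ or $E$ and of rank at least two, in any characteristic $p>0$. We factor the formal character of every simple $G$-module into irreducible Laurent polynomials. For a non-zero restricted highest weight the character is irreducible, apart from the Steinberg character and a factor of Weyl denominator type in the closed lowest alcove.

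For odd $p$ the same holds after reduction modulo $p$, with explicit exceptions in types $A_2$ and $A_3$. For example, if $n\geq5$, the trace of a non-trivial restricted simple $SL(n)$-module is an irreducible regular function on the group, provided that the module is not the Steinberg module and its highest weight lies outside the closed lowest alcove.
\end{abstract}

\maketitle

\section{Introduction}

A tensor product of non-trivial irreducible representations of a complex simple Lie algebra determines its factors. Rajan proved this in \cite{R1}, and in \cite{R2} he found a stronger phenomenon behind it: in rank at least two, an irreducible character is essentially an irreducible function. We describe the situation first for $GL(n)$, where the statement is also due to Dvornicich and Zannier.

\begin{theorem}[\cite{DZ}, \cite{R2}]\label{thm:old}
Let $n\geq3$, and let $\ell_1>\dots>\ell_n=0$ be integers with greatest common divisor $d$. Then $\det(x_i^{\ell_j})/\prod_{i<j}(x_i^d-x_j^d)$ is either $1$ or irreducible in $\C[x_1,\dots,x_n]$.
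\end{theorem}

For a simple module in characteristic $p$ there are two corresponding questions. One can factor its formal character over $\C$. One can also factor its trace, which is the reduction of that character modulo $p$.

The argument of \cite{R2} uses cyclotomic units, and Rajan remarks that it is confined to characteristic zero even for weights where Weyl's formula remains true. A larger obstacle is that simple modules have no comparable character formula: even Lusztig's formula fails for primes far beyond the Coxeter number \cite{Wm}. Earlier irreducibility results in characteristic $p$, by Monge \cite{M} and Zab{\l}ocki \cite{Z}, concern certain Schur polynomials, that is, characters of Weyl modules. For simple modules one has the theorem of Seitz \cite[1.6]{Se} that, outside a few non-simply laced cases, a restricted simple module is not a tensor product of two non-trivial modules.

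We answer both questions for the simply laced groups, the second for odd $p$. For $GL(n)$ the result reads as follows.

\begin{theorem}\label{thm:gl}
Let $n\geq3$ and $\lambda=(\lambda_1\geq\dots\geq\lambda_n=0)$, with $m_i=\lambda_i-\lambda_{i+1}+1\leq p$ for all $i<n$. Put $d=\gcd(m_i)$ if $\sum m_i\leq p$, put $d=p$ if all $m_i=p$, and put $d=1$ otherwise. The character of the simple $GL(n)$-module of highest weight $\lambda$ in characteristic $p$ is
\[ C\cdot\prod_{i<j}\frac{x_i^d-x_j^d}{x_i-x_j}, \]
where $C\in\Z[x_1,\dots,x_n]$ is either $1$ or irreducible over $\C$. If $p$ is odd and $C\neq1$, then $C$ is irreducible over $\overline{\F}_p$, unless $p\geq5$ and $\lambda$ is $(p-2,0,0)$, $(p-2,p-2,0)$ or $(p-2,p-2,0,0)$.
\end{theorem}

Theorem \ref{thm:old} is the case of large $p$.

As in \cite{R2}, the proof is an induction on the rank through cofactor expansions, and Eisenstein's argument is used at a few points. The arithmetic of cyclotomic units is replaced by three ingredients.

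The first is the case of rank two, which we treat by monodromy and by counting singular points. The second is bookkeeping. The faces of the Newton polytope of a simple character carry simple characters of Levi subgroups, and the edges carry polynomials whose zeros are roots of unity. We follow which irreducible factor owns each of these zeros. The third ingredient handles the factorizations that are consistent with all proper faces. It turns out that these are ruled out by one term of the character beyond Weyl's formula, and that term can be extracted from Jantzen's sum formula.

Section \ref{sec:main} states the main theorem, and Section \ref{sec:cor} draws consequences for arbitrary highest weights and for functions on the group. Faces are discussed in Section \ref{sec:faces}. Section \ref{sec:key} states four propositions and deduces from them the main theorem on the adjoint torus. They are proved in Sections \ref{sec:two}--\ref{sec:exc}. Section \ref{sec:sc} passes to the simply connected torus.

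\section{Simply laced groups}\label{sec:main}

\subsection{Notation}
Let $G$ be simple, simply connected and simply laced, of rank $r\geq2$, over an algebraically closed field $\Bbbk$ of characteristic $p$. Let $I$ be its Dynkin diagram, numbered as in Bourbaki. The symbols $\Phi$, $W$, $P$, $Q$, $\alpha_i$, $s_i$, $\omega_i$, $\rho$ have their usual meanings, $\theta$ is the highest root, and $(\alpha,\alpha)=2$ for $\alpha\in\Phi$. The coefficient of $\alpha_i$ in a root $\beta$ is $\beta_i$. A \emph{subdiagram} $J$ is a non-empty connected subset of $I$. A subscript $J$ refers to its root system, and $\Z J$ is its root lattice.

Throughout, $K$ is an algebraically closed field with
\[ \chr K=0\qquad\text{or}\qquad \chr K=p\neq2. \]
We write $F\doteq F'$ for equality up to a unit, and we count factors up to units. In this way elements of $e^\mu K[Q]$ are regarded as elements of $K[Q]$. Put
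\[ S(\mu)=\sum_{w\in W}\epsilon(w)e^{w\mu},\qquad [m](x)=1+x+\dots+x^{m-1}, \]
and let $\psi^n$ be the ring map $e^\mu\mapsto e^{n\mu}$.

Let $\chi_\lambda$ be the character of the simple module $L(\lambda)$. Except in Corollary \ref{cor:all}, $\lambda$ is restricted. We put
\[ \ell=\lambda+\rho,\qquad m_i=(\ell,\alpha_i)\in\{1,\dots,p\},\qquad f=\chi_\lambda,\qquad N=S(\rho)f. \]
The $m_i$ are called the \emph{labels}, and $(\ell,\beta)$ is the \emph{value} of the root $\beta$.

\subsection{The sum formula}
Let $R=R(\ell)$ be the set of all $\kappa\beta$ with $\beta\in\Phi^+$ and
\[ (\ell,\beta)=qp+\kappa,\qquad q,\kappa\in\Z_{\geq1}. \]
Jantzen's sum formula \cite[II.8.19]{J} says that
\begin{equation}\label{eq:sum}
\Sigma=\sum_{\kappa\beta\in R}v_p(qp)\,S(\ell-\kappa\beta)/S(\rho)
\end{equation}
is the sum of the characters of a decreasing chain of submodules of the Weyl module, beginning with its radical. In particular $N=S(\ell)$ if $\Sigma=0$.

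\subsection{Factors of Weyl denominator type}
Call a subdiagram $J$ \emph{small} if $(\ell,\theta_J)\leq p$. Define
\[ d_J=\begin{cases}\gcd(m_j:j\in J)&\text{if $J$ is small},\\ p&\text{if $m_j=p$ for all $j\in J$},\\ 1&\text{otherwise}.\end{cases} \]
Then $d_{J'}$ divides $d_J$ for $J\subset J'$. In the first two cases the simple module of the Levi subgroup is a Weyl module, by \eqref{eq:sum} and \cite[II.3.18]{J}. So in every case its character is $D_JC_J$, where
\[ D_J=S_J(d_J\rho)/S_J(\rho)\doteq\prod_{\alpha\in\Phi_J^+}[d_J](e^\alpha) \]
and $C_J$ is a $W_J$-invariant Laurent polynomial. It is a unit exactly when $m_j=d_J$ for all $j\in J$, and we then write $C_J=1$. Put $d(\lambda)=d_I$ and $C(\lambda)=C_I$.

\subsection{Exceptional factorizations}
A labelled diagram is \emph{exceptional} if $\chr K=p\geq5$ and it is $A_2$ with labels $\{p-1,1\}$, or $A_3$ with labels $(1,p-1,1)$.

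In both cases $\Sigma=0$. Up to duality $\ell=(p,1,0)$, in the coordinates of $GL(3)$ and of $D_3$ respectively. With $z_j=x_j$ in the first case and $z_j=x_j+x_j^{-1}$ in the second, Moore's determinant identity gives
\begin{equation}\label{eq:moore}
N=\det(z_j^p,z_j,1)\doteq\prod(c_1z_1+c_2z_2+c_3z_3).
\end{equation}
The product is over the points of $\mathbb P^2(\F_p)$ with $c_1+c_2+c_3=0$. For $GL(3)$ this factorization is in \cite{M}. The three points with a zero coordinate give $S(\rho)$. The other $p-2$ factors are irreducible, since their Newton polytopes are triangles or octahedra with primitive edges.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\lambda$ be restricted, with $\lambda+\rho\neq d(\lambda)\rho$. Then $C(\lambda)$ is irreducible in $K[P]$, except in the following cases.
\begin{enumerate}
\item The diagram $I$ is exceptional. There are then $p-2$ factors.
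\item $\chr K=p\equiv1\pmod3$, and $I$ is $A_2$ with labels $\{p,1\}$. There are then three factors.
\end{enumerate}
If $\chr K=0$, then $\psi^nC(\lambda)$ is irreducible in $K[P]$ for every $n\geq1$.
\end{theorem}

Most of the work goes into the version on the adjoint torus, which contains Theorem \ref{thm:gl}.

\begin{theorem}\label{thm:adj}
If $I$ is not exceptional, then $C(\lambda)$ is $1$ or irreducible in $K[Q]$.
\end{theorem}

\begin{remark}
The prime $p=2$ is allowed when $\chr K=0$. Reduction modulo $2$ behaves differently: for even $n\geq4$, the $SL(n)$-module $L(\theta)$ has character $(\sum x_i)(\sum x_i^{-1})-2$. We do not classify the factorizations modulo $2$, and we do not treat groups with two root lengths.
\end{remark}

\section{Arbitrary weights and functions on the group}\label{sec:cor}

Steinberg's tensor product theorem \cite[II.3.17]{J} says that $\chi_\lambda=\prod_s\psi^{p^s}\chi_{\lambda_s}$ if $\lambda=\sum_sp^s\lambda_s$ with the $\lambda_s$ restricted. Roots are primitive in $P$, so Theorem \ref{thm:main} factors every simple character.

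\begin{corollary}\label{cor:all}
For any $p$ and any dominant $\lambda$, the irreducible factors of $\chi_\lambda$ in $\C[P]$ are the $\psi^{p^s}C(\lambda_s)$ with $C(\lambda_s)\neq1$, together with the $e^\alpha-\zeta$ for which $\alpha\in\Phi^+$ and $\zeta^{p^sd(\lambda_s)}=1\neq\zeta^{p^s}$ for some $s$.
\end{corollary}

\begin{corollary}
Let $p$ be odd, and let $\lambda\neq0$ be restricted with $d(\lambda)=1$. Outside cases $(1)$ and $(2)$ of Theorem \ref{thm:main} for $K=\Bbbk$, the trace of $L(\lambda)$ is an irreducible element of $\Bbbk[G]$.
\end{corollary}

\begin{proof}
We follow \cite[Section 3]{R2}. The ring $\Bbbk[G]$ is factorial and its units are constant. As $G$ is connected and has no non-trivial linear characters, the factors of a class function are class functions. Restriction to a maximal torus embeds the class functions in $\Bbbk[P]^W$, and an invariant unit of $\Bbbk[P]$ is constant.
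\end{proof}

\section{Faces and cofactor expansions}\label{sec:faces}

Until Section \ref{sec:sc}, factors are taken in $K[Q]$.

\subsection{Faces}
For $\xi\in P\otimes\R$, give $e^\mu$ the degree $(\mu,\xi)$, and let $\init_\xi F$ be the part of $F$ of highest degree. The \emph{type} of a dominant $\xi$ is $\{i:(\xi,\alpha_i)=0\}$.

The Newton polytope of a factor $F$ of $N$ is a Minkowski summand of the convex hull of $W\ell$. Hence for dominant $\xi$ the form $\init_\xi F$ depends only on the type $J$ of $\xi$. We denote it by $F_J$, abbreviating $F_{\{i\}}$ and $F_{\{i,j\}}$ to $F_i$ and $F_{ij}$. The map $F\mapsto F_J$ is multiplicative and commutes with $W_J$. If $F$ is not a unit, then $(wF)_i$ is not a unit for some $w\in W$ and $i\in I$.

By Smith's theorem \cite[II.2.11]{J}, $f_J$ is the character of the simple module of highest weight $\lambda$ for the Levi subgroup. Thus $f_J=D_JC_J$ for a subdiagram $J$, and $f_i\doteq[m_i](e^{\alpha_i})$.

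\begin{definition}
A \emph{mark} is a pair $(i,\zeta)$ with $i\in I$ and $[m_i](\zeta)=0$. A factor $U$ of $f$ \emph{carries} it if $e^{\alpha_i}-\zeta$ divides $U_i$. It is a \emph{mark of $C_J$} if $i\in J$ and $[d_J](\zeta)\neq0$.
\end{definition}

If $m_i\neq\chr K$, the marks at $i$ are simple zeros, so each is carried by exactly one irreducible factor of $f$. If $m_i=\chr K$, the only mark at $i$ is $(i,1)$, and $d_J\in\{1,p\}$ whenever $i\in J$. In both cases the edges $(D_J)_i$ and $(C_J)_i$ are coprime. If $m_i\neq d_J$, every zero of $[m_i]$ of maximal multiplicative order gives a mark of $C_J$. A mark of $C_J$ is a mark of $C_{J'}$ for all $J'\supset J$.

\begin{lemma}\label{lem:move}
Let $U$ be a factor of $f$ carrying $(i,\zeta)$, and let $j\neq i$.
\begin{enumerate}
\item If $j$ is not adjacent to $i$, then $s_jU$ carries $(i,\zeta)$.
\item If $j$ is adjacent to $i$ and $[d_{ij}](\zeta)=0$, then $e^{\alpha_i}-\zeta$ divides $U_{ij}$, and $s_is_jU$ carries $(j,\zeta)$.
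\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $f_{ij}\doteq f_if_j$, so $U_{ij}\doteq U_iU_j$. In (2), the only irreducible factor of $D_{ij}C_{ij}$ whose $i$-th edge vanishes at $\zeta$ is $e^{\alpha_i}-\zeta$. Finally $s_is_j\alpha_i=\alpha_j$.
\end{proof}

\subsection{Eisenstein's argument}
If $k$ is an end node, a factor $F$ of $N$ is, up to a unit, a polynomial in $e^{-\alpha_k}$ with constant term $F_{I\setminus k}$. This is the cofactor expansion of \cite{R1,R2}. We write $F^{(s)}$ for its coefficients.

\begin{lemma}\label{lem:eis}
Let $N=AB$ be polynomials in one variable over a factorial ring, with $A^{(0)},B^{(0)}$ non-zero and coprime. Suppose $N^{(s)}=0$ for $0<s<\kappa$. Then $A^{(0)}\mid A^{(s)}$ and $B^{(0)}\mid B^{(s)}$ for $s<\kappa$, and
\[ N^{(\kappa)}\equiv A^{(\kappa)}B^{(0)}+A^{(0)}B^{(\kappa)}\pmod{N^{(0)}}. \]
\end{lemma}

\begin{proof}
The divisibilities in degrees below $s$ give the congruence in degree $s$. For $s<\kappa$ this congruence gives the divisibilities in degree $s$.
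\end{proof}

\subsection{Scaling}

\begin{lemma}\label{lem:scale}
Suppose that $C=C(\lambda)$ is irreducible in $K[Q]$ and has a mark at a node $j$ with $m_j\neq\chr K$. If $n$ is invertible in $K$, then $\psi^nC$ is irreducible in $K[Q]$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be a primitive $n$-th root of unity, and let $\xi\in P$ act on $K[Q]$ by $e^\mu\mapsto\varepsilon^{(\mu,\xi)}e^\mu$. The invariants are $\psi^nK[Q]$, so $P$ permutes the irreducible factors of $\psi^nC$ transitively.

Let $i\neq j$ and $\xi\in W\omega_i$. Then $\init_\xi\psi^nC$ has an edge with a simple zero, so it has a simple irreducible factor. This divides $\init_\xi U$ for exactly one irreducible factor $U$ of $\psi^nC$, and $U$ has multiplicity one. Since $\xi$ acts on $\init_\xi U$ by a scalar, it fixes $U$. As $P$ is abelian, $\xi$ fixes all the factors.

These $\xi$ generate $P$. Indeed, for a neighbour $i$ of $j$ their span contains $\omega_i-s_i\omega_i=\alpha_i$, in which $\omega_j$ has coefficient $-1$.
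\end{proof}

Suppose that $I$ is small and $d=d(\lambda)>1$. Then $d<p$ and $C(\lambda)=\psi^d\chi_{\ell/d-\rho}$. The labels $m_i/d$ are coprime, and define a small diagram that is not exceptional. Thus \emph{it suffices to prove Theorem \ref{thm:adj} when $d(\lambda)=1$}, that is, when $C(\lambda)=f$.

\section{Key propositions and the proof of the main theorem}\label{sec:key}

\begin{proposition}\label{prop:two}
Theorem \ref{thm:adj} holds in type $A_2$.
\end{proposition}

\subsection{Rigid triples}
Let $i,j$ be adjacent nodes with $m_i+m_j<p$, and let $\zeta\neq1$ satisfy $\zeta^{m_i}=\zeta^{m_j}=1$. Write $F|$ for the result of the substitution $e^{\alpha_i}=\zeta$, and put $y=e^{\alpha_j}$. For $\xi$ orthogonal to $\alpha_i$ we have $\init_\xi(F|)=(\init_\xi F)|$ whenever the right side is non-zero.

\begin{definition}
The triple $(i,j,\zeta)$ is \emph{rigid} if $\init_\xi(N|)\doteq y^m-1$ for some dominant $\xi$ of type $\{i,j\}$ and some $m\in\{m_i,m_j,m_i+m_j\}$.
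\end{definition}

\begin{lemma}\label{lem:rigid}
Let $(i,j,\zeta)$ be rigid, and let $U$ be the irreducible factor of $f$ carrying $(i,\zeta)$.
\begin{enumerate}
\item $C_{ij}$ divides $U_{ij}$.
\item If $\eta^{d_{ij}}=1$, then $e^{\alpha_j}-\eta$ or $e^{\alpha_i+\alpha_j}-\zeta\eta$ divides $U_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=N/U$. The binomial $e^{\alpha_i}-\zeta$ divides $U_{ij}$, and divides $N_{ij}$ only once. So $B_{ij}|$ is non-zero, and it divides $y^m-1$.

The two binomials in (2) divide $N_{ij}$, and both restrict to $y-\eta$ up to a unit. Since $y^m-1$ is separable, they cannot both divide $B_{ij}$.

For (1), write $(m_i,m_j)=d_{ij}(a,b)$, $c=a+b$ and $Y=y^{d_{ij}}$. Differentiating the determinant $N_{ij}$ gives
\[ C_{ij}|\doteq(aY^c-cY^a+b)/(Y-1)^2. \]
As $2abc\neq0$ in $K$, the numerator has exactly a double zero at $Y=1$. A zero of the numerator that satisfies one of $Y^a=1$, $Y^b=1$, $Y^c=1$ satisfies all three, so it is $1$. Hence $C_{ij}|$ is prime to $y^m-1$. If $C_{ij}\neq1$, then $c>2$, so $C_{ij}$ does not divide $B_{ij}$. It is irreducible by Proposition \ref{prop:two}, and therefore divides $U_{ij}$.
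\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $I$ is not small, and that all labels are divisible by an integer $d$ with $1<d<p$. Let $\zeta^d=1\neq\zeta$.
\begin{enumerate}
\item Suppose $(\ell,\theta)\leq2p$. If $k$ is an end node with $\theta_k\leq2$ and $I\setminus k$ small, then $(i,j,\zeta)$ is rigid for all adjacent $i,j\neq k$.
\item In type $E_8$, suppose that the subdiagrams $E_7$ and $D_7$ are small. Then $(i,j,\zeta)$ is rigid for all adjacent $i,j\neq8$.
\item In type $E_8$, suppose that $D_7$ is small, that $m_1=\dots=m_7=d<m_8$, and that $\zeta$ has order $d$. Then $(7,8,\zeta)$ is rigid.
\end{enumerate}
\end{proposition}

\subsection{Two further configurations}

\begin{proposition}\label{prop:monic}
Let $I$ be of type $A_r$, $r\geq3$, with labels $(nd,d,\dots,d,b)$, where $n\geq2$. Let $J=I\setminus r$, and suppose that $d_J=d$ and $d_I=1$. Then there is no factorization $f\doteq UV$ into $W$-stable irreducible elements in which $V$ carries exactly the marks of $C_J$, and $U$ carries exactly the other marks.
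\end{proposition}

\begin{proposition}\label{prop:exc}
Let $\chr K=p\geq5$. Suppose either that $I$ is $A_3$ with labels $(p-1,1,c)$ and $j=1$, or that $I$ is $D_4$ with label $p-1$ at the central node $j$ and label $1$ elsewhere. Then one irreducible factor of $f$ carries all the marks at $j$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:adj}}
We use induction on $r$. By Proposition \ref{prop:two} and the reduction after Lemma \ref{lem:scale}, we may assume that $r\geq3$ and $d_I=1$.

\medskip\noindent\emph{Step 1. For each proper subdiagram $J$ with $C_J\neq1$, there is an irreducible factor $U(J)$ of $f$ such that $C_J$ divides $U(J)_J$.}

This follows from the induction hypothesis unless $J$ is exceptional. In that case let $j\in J$ have label $p-1$. By \eqref{eq:moore}, every irreducible factor of $C_J$ carries a mark at $j$. So it suffices to find one irreducible factor of $f$ carrying all the marks at $j$.

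If $j$ lies in a proper non-exceptional subdiagram $J'$ with $|J'|\geq2$, then $d_{J'}=1$, and $U(J')$ will do. Otherwise all neighbours of $j$ have label $1$, and no path of three nodes starting at $j$ is proper. As $I$ is not exceptional, we are then in the situation of Proposition \ref{prop:exc}.

The factor $U(J)$ has multiplicity one, and no other irreducible factor carries a mark of $C_J$. Hence $U(J)=U(J')$ whenever $C_J$ and $C_{J'}$ have a common mark, in particular when $J\subset J'$.

\medskip\noindent\emph{Step 2. The factor $U=U(J)$ is $W$-stable.}

We may assume that $J=I\setminus k$ for an end node $k$. Since $C_J$ is $W_J$-invariant, $U$ is $W_J$-stable. Let $(j,\zeta)$ be a mark of $C_J$. If $j$ is not adjacent to $k$, then $s_kU=U$ by Lemma \ref{lem:move}(1). If $j$ is adjacent to $k$ and $(j,\zeta)$ is a mark of $C_{jk}$, then $U=U(\{j,k\})$, which is $s_k$-stable.

In the remaining case let $i\neq k$ be another neighbour of $j$, and put $w=s_js_k$. By Lemma \ref{lem:move}, both $wU$ and $s_iwU$ carry $(k,\zeta)$, and $w^{-1}s_iwU$ carries $(j,\zeta)$. So $U$ is stable under the reflection in $w^{-1}\alpha_i=\alpha_i+\alpha_j+\alpha_k$. This reflection and $W_J$ generate $W$.

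\medskip\noindent\emph{Step 3. Suppose that a conjugate of an irreducible factor $V$ carries $(i,\zeta)$, and that $[d_J](\zeta)\neq0$ for some proper $J$. Then $V=U(J')$, where $J'=J$ or $|J'|=2$.}

Move the mark along the diagram towards $J$ by Lemma \ref{lem:move}(2), conjugating $V$ at each move. Either a move is blocked, and we have a mark of some $C_{J'}$ with $|J'|=2$, or we arrive at a mark of $C_J$. Now apply Step 2.

\medskip
Let $\delta$ be the greatest common divisor of the $d_J$, for $J$ proper.

\medskip\noindent\emph{Step 4. The case $\delta=1$.}

The polynomials $[d_J]$ have no common zero. By Step 3, every irreducible factor of $f$ is $U(I\setminus k)$ for an end node $k$. Suppose that $U(J)\neq U(J')$, where $J=I\setminus k$ and $J'=I\setminus k'$. Put $M=J\cap J'$ and $d=d_M$.

There are no common marks, so each label on $M$ equals $d_J$ or $d_{J'}$. Both numbers divide $d$, which divides these labels. Hence all labels on $M$ are $d$, and we may assume $d_J=d$. Since $C_J\neq1$, we have $m_{k'}=nd$ with $n\geq2$. In particular $d<p$.

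In type $A$ we have $d_{J'}=\delta=1$ and $f\doteq U(J')U(J)$. The factor $U(J')$ carries all the marks at nodes other than $k'$. By Lemma \ref{lem:move}(2) it also carries the $(k',\zeta)$ with $[d](\zeta)=0$. This contradicts Proposition \ref{prop:monic}.

In types $D$ and $E$ let $J''$ be the third maximal subdiagram, and let $j,j'$ be the neighbours of $k,k'$. Since $C_{j'k'}\neq1$, we have $U(J)=U(J'')$. If $m_k\neq d$, then likewise $U(J')=U(J'')$, which is excluded. So all labels on $J'$ equal $d$. As $C_{J'}\neq1$, it follows that $d>1$ and that $J'$ is not small. The subdiagram $J$ is small because $d_J=d$. So is $J''$, since otherwise $C_{J'}$ and $C_{J''}$ would have a common mark.

Therefore the Coxeter number of $J'$ exceeds those of $J$ and $J''$. This leaves three possibilities for $(I,J')$.
\begin{itemize}
\item $(D_r,D_{r-1})$. Here $\theta\leq\theta_J+\theta_{J''}$, so $(\ell,\theta)\leq2p$.
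\item $(E_7,E_6)$. Since $D_6$ is small, $(8+n)d\leq p$. Hence $(\ell,\theta)=(16+n)d\leq2p$.
\item $(E_8,E_7)$. Here $D_7$ is small.
\end{itemize}
By Proposition \ref{prop:rigid}(1) or (3), the triple $(j',k',\zeta)$ is rigid for $\zeta$ of order $d$. The mark $(j',\zeta)$ is carried by $U(J')$. Lemma \ref{lem:rigid}(1) gives $U(J')=U(\{j',k'\})=U(J)$, a contradiction.

\medskip\noindent\emph{Step 5. The case $\delta>1$.}

The labels are not all $p$, so $d=\delta$ is less than $p$. Hence every proper subdiagram is small, $d=\gcd(m_i)$, and $I$ is not small.

Outside type $E_8$, the root $\theta$ is at most a sum of the highest roots of two proper subdiagrams, so $(\ell,\theta)\leq2p$. In types $A_r$ and $D_r$ use two subdiagrams $A_{r-1}$. In type $E$, listing the coefficients of the simple roots,
\begin{equation}\label{eq:theta}
\begin{aligned}
122321&\leq112210+011221,\\
2234321&=1223210+1011111,\\
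23465432&=22343210+01122221+\alpha_8.
\end{aligned}
\end{equation}
Every diagram has two end nodes $k$ with $\theta_k\leq2$. By Proposition \ref{prop:rigid}, all triples $(i,j,\zeta)$ with $\zeta^d=1\neq\zeta$ are therefore rigid, except possibly for $\{i,j\}=\{7,8\}$ in type $E_8$.

Fix adjacent $i,j$ outside this exception, and let $U$ carry $(i,\zeta)$. Apply Lemma \ref{lem:rigid}(2) with $\eta=1$ and with $\eta=\zeta^{-1}$. No binomial $e^\alpha-1$ divides $f_{ij}$, so $e^{\alpha_i+\alpha_j}-\zeta$ and $e^{-\alpha_j}-\zeta$ divide $U_{ij}$. Thus $s_jU$ and $s_{\alpha_i+\alpha_j}U$ carry $(i,\zeta)$, and $U$ is $W_{ij}$-stable. Every other node fails to be adjacent to one of $i,j$. By Lemma \ref{lem:move}, $U$ is $W$-stable.

Let $Z$ be the set of $d$-th roots of unity $\eta$ such that $U$ carries $(i,\eta)$. By Lemma \ref{lem:rigid}(2), $Z\cup\zeta^{-1}Z$ contains all $d$-th roots of unity, so $|Z|\geq d/2$. Different factors give disjoint sets $Z$, none containing $1$. Hence $U$ does not depend on $\zeta$. By Lemma \ref{lem:move}(2) it carries $(t,\zeta)$ for all $t\in I$ and all $\zeta\neq1$ with $\zeta^d=1$.

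Let $V\neq U$ be another irreducible factor. A conjugate of $V$ carries a mark $(t,\eta)$ with $\eta^d\neq1$. Apply Step 3 with $J$ a single node whose label is not a multiple of the order of $\eta$. It gives $V=U(J')$ with $|J'|=2$. By Lemma \ref{lem:rigid}(1), we must be in type $E_8$ with $J'=\{7,8\}$.

Any other adjacent pair $J''$ lies in a proper subdiagram together with $J'$. So $C_{J''}=1$, since otherwise $V=U(J'')=U$. Thus $m_1=\dots=m_7=d'$, say. If $d'>d$, apply Lemma \ref{lem:rigid}(2) to $(7,6,\zeta)$ and an $\eta$ of order $d'$. It shows that $U$ carries $(7,\eta)$ or $(7,\zeta\eta)$, and both are marks of $C_{78}$. If $d'=d$, apply Proposition \ref{prop:rigid}(3) and Lemma \ref{lem:rigid}(1). In both cases $V=U$, a contradiction.

This proves Theorem \ref{thm:adj}, granted the four propositions. \qed

\section{Rank two}\label{sec:two}

We prove Proposition \ref{prop:two}. Let the labels be $a,b$, put $c=a+b$, and use the coordinates of $GL(3)$, so that $\ell=(c,b,0)$. We may assume $d(\lambda)=1$. The sum formula gives $N=S(c,b,0)$ if $c\leq p$ or $p\in\{a,b\}$. Otherwise it gives
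\begin{equation}\label{eq:upper}
N=S(c,b,0)-S(p,b,c-p).
\end{equation}

\subsection{The Weyl characters}
Suppose first that $N=S(c,b,0)$. Then $\gcd(a,b)=1$, and by duality we may assume $a>b$. In the coordinates $(x,y,1)$,
\[ f\doteq\frac{[c](x)\,[b](y)-[c](y)\,[b](x)}{x-y}. \]
The rational function $g=[c]/[b]=1+x^b[a]/[b]$ has degree $c-1$. It is separable because $b<p$. We must show that its monodromy group is doubly transitive.

Let $b\geq2$. The ramification indices over $\infty$ are $a,1,\dots,1$, so the group contains an $a$-cycle. (If $a=\chr K$, apply Cauchy's theorem to the inertia group.) If $a\neq p$, the fibre over $1$ provides a $b$-cycle as well.

Suppose there are blocks of imprimitivity of size $s>1$. The support of a cycle lies in one block or is a union of blocks. Since $a>(c-1)/2$, we get $s\mid a$, and hence $s\mid b-1$. So $s<b<a$ and $a\neq p$. The $b$-cycle now gives $s\mid b$, which is absurd. The group is thus primitive, and contains a cycle with $b-1\geq1$ fixed points. By Jordan's theorem \cite[13.1]{Wi}, such a group is doubly transitive.

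Let $b=1$. If $a=\chr K$, then $g-1=x(x-1)^{p-1}$. The inertia group over $1$ fixes one point and is transitive on the others, as required. If $c=\chr K$, then \eqref{eq:moore} applies, and gives a single factor when $p=3$.

Otherwise $ac\neq0$ in $K$. A multiple zero of $(x-1)(g-t)=x^c-tx+t-1$ must equal $c(t-1)/(at)$, and is only double. So $g$ is tame, and its finite inertia groups are generated by transpositions. They generate the monodromy group, which is therefore the symmetric group.

\subsection{The upper alcove}
Now let $a,b<p<c$, and put $u=c-p$. Then $p$ is odd and $1\leq u<\min(a,b)$.

It suffices to treat $\chr K=p$. Indeed, a factorization in characteristic zero can be taken over a number field. By Gauss's lemma both factors can be made integral at a prime above $p$. Their coefficients at the vertices of their Newton polygons are then units, so neither factor reduces to a monomial.

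In characteristic $p$, formula \eqref{eq:upper} becomes
\[ N=\det(v_1,v_2,v_3),\quad v_j=(x_j^u,z_j,1),\quad z_j=x_j^b(x_1+x_2+x_3-x_j)^p. \]
The derivation $x_j\partial/\partial x_j$ replaces $v_j$ by $v_j'=(ux_j^u,bz_j,0)$ and kills the other two columns. As $p\neq2$, the $z_j$ have no common zero on the torus.

We determine the singular points of the curve $N=0$ in the adjoint torus. Suppose first that the matrix has rank two at such a point, and let $\phi=(\phi_1,\phi_2,\phi_3)$ be a non-zero linear form vanishing on its columns. Then $\phi(v_j')=0$ for each $j$ such that the other two columns are distinct. There are at least two such $j$.

If $\phi_1=0$, then $\phi(v_j')=\phi(v_j)=0$ gives $\phi_3=0$, and all three $z$'s vanish. So $\phi_1\neq0$, and then $\phi_2\neq0$. As $b\neq u$ in $K$, the equations $\phi(v_j)=\phi(v_j')=0$ determine $v_j$. After renumbering we therefore have $v_1=v_2\neq v_3$, $\phi(v_1')=0$ and $\phi(v_3')\neq0$.

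Keep $x_2$ fixed, and multiply $x_1$ and $x_3$ by $1+X$ and $1+Y$. The quadratic part of $N$ has no term $Y^2$. The coefficient of $XY$ is $\det(v_1',v_1,v_3')$, which is non-zero because $v_1,v_1'$ span $\ker\phi$. So the point is a node.

If the rank is one, all three columns coincide. Modulo the $p$-th power of the maximal ideal, $N$ is then a non-zero multiple of a translate of $S(b,u,0)$. Since $ub(b-u)\neq0$, this is an ordinary triple point when $p\geq5$. When $p=3$ we have $u=1$, so the point is the identity, where $f=7\neq0$.

At a singular point let $\nu$ be the number of pairs $\{i,j\}$ with $v_i=v_j$ and $x_i\neq x_j$. Dividing by $S(\rho)$ removes one branch for each pair with $x_i=x_j$. So $f$ has $\nu+1\leq2$ branches at a node of $N$, and $\nu\leq3$ branches at a triple point. If $f=UV$, the local intersection number of $U$ and $V$ is at most $\nu$ in either case.

If $v_1=v_2$ and $x_1\neq x_2$, the point is $(\zeta,1,y)$ with $\zeta^u=1\neq\zeta$ and
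\[ (\zeta^b-1)y^p=\zeta^p-\zeta^b. \]
There is at most one solution $y$ for each $\zeta$. Hence $U$ and $V$ meet in at most $3(u-1)$ points of the torus, counted with multiplicity. The edges of $f$ are separable, so by Bernstein's theorem \cite[5.5]{F} this number is the mixed area of the Newton polygons. We denote the mixed area by $U\cdot V$, normalized so that $U\cdot U$ is twice the lattice area. Thus
\[ t:=U\cdot V\leq3u-3. \]

Suppose that neither factor is a unit. No binomial $x_1-\zeta x_2$ divides $f$. Indeed $\zeta\neq1$ because $[a](1)\neq0$, and the coefficients of $y^c$ and $y^u$ in $N(\zeta,1,y)$ are $\pm(\zeta^b-1)$ and $\pm(\zeta^p-\zeta^b)$, which do not both vanish. So we may assume $1\leq U\cdot U\leq V\cdot V$.

The polygon of $f$ is $(a-1)T+(b-1)T'$, for two opposite unit triangles with $T\cdot T'=2$. Hence $f\cdot f\geq6u^2$. If $U\cdot U=1$, the polygon of $U$ is $T$ or $T'$, and $t=U\cdot f-1\geq3u-1$, which is false. Otherwise Minkowski's inequality $(U\cdot U)(V\cdot V)\leq t^2$ gives $2\leq U\cdot U\leq t$ and
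\[ f\cdot f\leq U\cdot U+2t+\frac{t^2}{U\cdot U}\leq\frac{(t+2)^2}{2}<6u^2. \]
This contradiction completes the proof. \qed

\section{The first term beyond Weyl's formula}\label{sec:first}

\subsection{Two lemmas}

\begin{lemma}\label{lem:first}
Let $M$ be a small subdiagram, and let $\xi$ be dominant of type $M$. Suppose that $(\,\cdot\,,\xi)$ attains its minimum on $R$ at a single element $\kappa\beta$, and that $q<p$ for this element. Then $\mu=\ell-\kappa\beta$ is dominant. If $\mu$ is regular, then
\[ N=S(\ell)-S_M(\mu)+\text{\rm terms of $\xi$-degree less than }(\mu,\xi). \]
\end{lemma}

\begin{proof}
Put $h(\nu)=\max_{w\in W}(w\nu,\xi)$. This function is convex and $W$-invariant, and equals $(\nu,\xi)$ for dominant $\nu$.

Let $\kappa'\beta'\in R$, and suppose that $\nu'=\ell-\kappa'\beta'$ is not dominant. The root $\beta'$ is not simple, so there is a node $t$ with $(\beta',\alpha_t)=1$ and $\kappa'>m_t$. Then $(\kappa'-m_t)(\beta'-\alpha_t)$ is a smaller element of $R$, with the same $q$. In particular $\mu$ is dominant. If $\nu''$ is the weight attached to this smaller element, then
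\[ s_t\nu'=\nu''-m_t\beta',\qquad(\nu'',\beta')=qp+m_t. \]
So $s_t\nu'$ lies strictly between $\nu''$ and $s_{\beta'}\nu''$, and $h(\nu')\leq h(\nu'')$. If $\nu''=\mu$, the inequality is strict. Otherwise the regularity of $\mu$ would give $w,ws_{\beta'}\in W_M$ for some $w$, whereas $\beta'\notin\Phi_M$ because $M$ is small.

Iterating this reduction gives $h(\ell-\gamma)<(\mu,\xi)$ for all $\gamma\in R$ other than $\kappa\beta$. Let $\mathcal L$ be the $\Z$-span of the simple characters $\chi_\nu$ with $(\nu+\rho,\xi)<(\mu,\xi)$. We have shown that $\Sigma\equiv S(\mu)/S(\rho)$ modulo $\mathcal L$.

Next, $(\mu,\theta_M)\leq p$. Otherwise $(\beta,\theta_M)=-1$ and $\kappa^*=\kappa+(\ell,\theta_M)-p$ satisfies $0<\kappa^*\leq\kappa$. Then $\kappa^*(\beta+\theta_M)$ lies in $R$, with $q+1$ in place of $q$. This contradicts the hypothesis on the minimum.

By Smith's theorem, $S(\mu)/S(\rho)\equiv\chi_{\mu-\rho}$ modulo $\mathcal L$. Hence $L(\mu-\rho)$ occurs exactly once in the radical of the Weyl module, and all other composition factors of the radical have characters in $\mathcal L$. The formula follows.
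\end{proof}

\begin{lemma}\label{lem:crit}
Let $(i,j,\zeta)$ be as in Section \ref{sec:key}. Let $M\supset\{i,j\}$ be a subdiagram with $\zeta^{m_t}=1$ for all $t\in M$, and let $\xi$ be dominant of type $M$. Let $\beta$ be a positive root that is not orthogonal to $M$, and whose support lies in no subdiagram of $M$ of type $A$. Suppose that $\zeta^\kappa\neq1$, that $\mu=\ell-\kappa\beta$ is dominant and regular for $M$, and that
\[ N|=-S_M(\mu)|+\text{\rm terms of $\xi$-degree less than }(\mu,\xi). \]
Then $(i,j,\zeta)$ is rigid.
\end{lemma}

\begin{proof}
Join $\{i,j\}$ to a nearest node of $M$ that is not orthogonal to $\beta$. We obtain a path $M'$ with $\{i,j\}$ at one end, and $S_{M'}(\mu)$ is a face of $S_M(\mu)$. Use coordinates $x_1,\dots,x_s$ for $M'$ in which $\{i,j\}$ corresponds to $x_1,x_2,x_3$, and write $\ell=(\ell_1>\dots>\ell_s=0)$.

If $s=3$, the restriction of $\beta$ is a weight of the standard representation or its dual. If $s>3$, it is $\pm\omega_{s-1}$. So $\mu$ is obtained from $\ell$ by changing one coordinate $\ell_{v_0}$ by $\pm\kappa$, and $v_0=s$ if $s>3$.

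After the substitution $e^{\alpha_i}=\zeta$, two of the first three rows of $\det(x_u^{\mu_v})$ differ in column $v_0$ and nowhere else. Up to a unit, the determinant becomes the determinant in the $s-1$ remaining variables with exponents $\ell_v$, $v\neq v_0$. Its face of type $\{i,j\}$ is $y^m-1$ up to a unit, where $m$ is the difference of two of $\ell_1,\ell_2,\ell_3$. The successive initial forms taken here amount to a single one, for a dominant vector of type $\{i,j\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}
Here $S(\ell)|=0$, no root has value $p$, and every $\kappa\beta\in R$ satisfies $\kappa\equiv-qp\pmod d$. If $\ell-\kappa\beta$ is dominant and $d\nmid\kappa$, it is regular.

\medskip\noindent\emph{Part (1).}
All elements of $R$ have $q=1$, so $\kappa$ is prime to $d$. Choose a chain of subdiagrams
\[ \{i,j\}=M_0\subset M_1\subset\dots\subset I\setminus k\subset I, \]
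adding one node at a time. Compare elements of $R$ lexicographically by their coefficients at the added nodes, starting from $k$ and going backwards. Let $\kappa\beta$ be a least element, and let $M$ be the first member of the chain that is not orthogonal to $\beta$.

If $M=I$, then $\beta$ is dominant, so $\beta=\theta$ and the type is $E$. Any other root of value greater than $p$ would give a smaller element. So $R=\{\kappa\theta\}$, and $\mu=\ell-\kappa\theta$ is dominant and regular with $(\mu,\theta)<p$. Then $N=S(\ell)-S(\mu)$, and Lemma \ref{lem:crit} applies.

Otherwise $M$ is small. We claim that no other $\kappa'\beta'\in R$ is congruent to $\kappa\beta$ modulo $\Z M$. Such a congruence gives $\kappa\beta_k=\kappa'\beta_k'$ with $\beta_k,\beta_k'\in\{1,2\}$. Reducing modulo $d$, we get $\beta_k=\beta_k'$ and $\kappa=\kappa'$. So $\beta$ and $\beta'$ have the same value, and differ by an element of $\Z M$. Their restrictions to $M$ are weights of minuscule representations, so they are conjugate under $W_M$.

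If $M=M_0$, the orbit of $\beta$ is a chain of three roots. If $M\neq M_0$, then $\beta$ is orthogonal to all but one node of $M$, so it is the highest or the lowest root of its orbit. In both cases no other root of the orbit has the same value. This proves the claim.

Take $\xi=\omega_k+\varepsilon\omega_{k'}+\varepsilon^2\omega_{k''}+\cdots$, where $k,k',k'',\dots$ are the nodes outside $M$ in the order used above and $\varepsilon>0$ is small. Lemmas \ref{lem:first} and \ref{lem:crit} now give rigidity.

\medskip\noindent\emph{Part (2).}
By (1) we may assume $(\ell,\theta)=2p+\kappa_0$ with $\kappa_0>0$. Recall that $\theta=\omega_8$. By \eqref{eq:theta}, $\kappa_0<m_8$, and $\kappa_0\theta$ is the only element of $R$ with $q>1$. Put $\ell'=\ell-\kappa_0\theta$. This weight is dominant and regular, and has the same labels as $\ell$ on $E_7$. Call $(\ell-\nu,\omega_8)$ the \emph{level} of a weight $\nu$.

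Choose $\kappa\beta$, $M$ and $\xi$ as in (1), with $k=8$, using only the elements of $R$ with $q=1$. By \eqref{eq:theta} the root $\theta_{E_7}+\alpha_8$ has value strictly between $p$ and $p+m_8$. So $\kappa\beta_8<m_8$, which forces $\beta\neq\theta$ and $\beta_8=1$. Thus $M\subset E_7$, and $\mu=\ell-\kappa\beta$ has level $\kappa<m_8$.

The reductions in the proof of Lemma \ref{lem:first} preserve $q$. That proof therefore gives
\[ \Sigma\equiv\bigl(S(\mu)+S(\ell')\bigr)/S(\rho)\pmod{\mathcal L}. \]
It also gives $S(\mu)/S(\rho)\equiv\chi_{\mu-\rho}$, because $\beta+\theta_M\neq\theta$.

Let $\kappa'\beta'\in R(\ell')$. If $\beta'=\theta$, then $\ell'-\kappa'\beta'$ has level $2p$. Otherwise $\beta_8'=1$, and the level is $(\ell,\beta')-p+\kappa_0$. Both numbers exceed $\kappa$. The sum formula for $\ell'$, with the same reductions, shows that $S(\ell')/S(\rho)\equiv\chi_{\ell'-\rho}$. Consequently
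\[ N=S(\ell)-S(\ell')-S_M(\mu)+\text{terms of $\xi$-degree less than }(\mu,\xi). \]
The part $S_{E_7}(\ell')$ of $S(\ell')$ vanishes at $e^{\alpha_i}=\zeta$. The other terms of $S(\ell')$ have level at least $m_8+\kappa_0>\kappa$. So Lemma \ref{lem:crit} applies.

\medskip\noindent\emph{Part (3).}
Write $m_8=nd$, with $n\geq2$. By (1) with $k=1$ we may assume $(\ell,\theta)>2p$. Then
\[ (n+10)d<p<(n+\tfrac{27}2)d. \]
Hence $q\leq2$ on $R$, and $q=2$ occurs only for roots of height at least $24$. There is one root of each such height up to $29$, and each has $(\beta_1,\beta_2)=(2,3)$.

Form the chain by adding the nodes $6,5,4,3,2,1$ to $\{7,8\}$, and choose $\kappa\beta\in R$ and $M$ as in (1). No root is orthogonal to $D_7$, so $M$ is small. The roots with coefficient $1$ at both nodes $1$ and $8$ have all heights from $7$ to $22$. Their values are therefore all the multiples of $d$ from $(n+6)d$ to $(n+21)d$. It follows that $\kappa\beta_1<d$, so $\zeta^\kappa\neq1$.

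It remains to exclude a second element $\kappa'\beta'\equiv\kappa\beta$ modulo $\Z M$. If both have $q=1$, argue as in (1). If both have $q=2$, then $\kappa=\kappa'$, so the two roots have the same value and coincide.

In the mixed case $\kappa\neq\kappa'$. Comparing coefficients at node $1$, we see that the root with $q=2$ is congruent to twice the other root. Its coefficient at node $2$ is odd, so $2\in M$. Then $\beta$ is orthogonal to $\alpha_3,\dots,\alpha_8$, which forces $\beta=13354321$. This root has height $22$, so $q=1$ and $\kappa=(n+21)d-p>d$, a contradiction.

Lemmas \ref{lem:first} and \ref{lem:crit} finish the proof. \qed

\section{Non-existence of monic factorizations in type $A$}\label{sec:monic}

We prove Proposition \ref{prop:monic}. Use the coordinates $x_1,\dots,x_{r+1}$, and suppose that $f\doteq UV$ is a factorization as described there. Since $V$ is $W$-stable and has marks only at node $1$, its Newton polytope is a simplex. We may take $V$ to be a homogeneous polynomial of degree $(n-1)d$, monic in $x_1$. Then $V_J\doteq C_J$.

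\subsection{The case $d=1$}
Here $b\geq2$, and $U$ has marks only at node $r$. Normalize $f$, $U$ and $V$ to have highest term $1$. Then $V$ is a symmetric polynomial in the $x_j/x_1$ with $j\geq2$, and $U$ is a symmetric polynomial in the $x_{r+1}/x_j$ with $j\leq r$. Their edges $[n]$ and $[b]$ show that all their linear coefficients are $1$. So the coefficient of $x_{r+1}/x_1$ in $UV$ is $r+1$.

On the other hand, the multiplicity of $\lambda-\theta$ in $L(\lambda)$ is $r-1$ if $p$ divides $n+b+r-3$, and is $r$ otherwise \cite[8.6]{Se}. As $\chr K\neq2$, this is a contradiction.

\subsection{The case $d>1$}
Now $J$ is small. Let $\zeta$ have order $d$. The factor $U$ carries $(1,\zeta)$, and $C_{12}\neq1$. By Lemma \ref{lem:rigid}(1), the triple $(1,2,\zeta)$ is not rigid.

Write $\ell=(\ell_1,\dots,\ell_{r+1})$ and $\ell^*=\ell_{r+1}+p$. The elements of $R$ are the $(\ell_j-\ell^*)(\alpha_j+\dots+\alpha_r)$ with $\ell_j>\ell^*$, and all have $q=1$. The first two terms of the cofactor expansion of $S(\ell)$ along node $r$ are
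\[ S_J(\ell)-S_J(\ell-b\alpha_r), \]
and the first of them vanishes at $e^{\alpha_1}=\zeta$.

Suppose that $\ell^*\geq\ell_1$, or that $\ell^*$ is one of the $\ell_j$. Then $\Sigma=0$. Moreover $b$ is prime to $d$: in the first case because $I$ is small and $d_I=1$, and in the second because $b\equiv p\pmod d$. Lemma \ref{lem:crit}, with $\kappa\beta=b\alpha_r$, shows that $(1,2,\zeta)$ is rigid, a contradiction.

So $\ell_j>\ell^*>\ell_{j+1}$ for some $j<r$. Put $\kappa=\ell_j-\ell^*$ and $\mu=\ell-\kappa(\alpha_j+\dots+\alpha_r)$. This weight is regular, and $\kappa<b$ because $\ell_j-\ell_r<p$. By Lemma \ref{lem:first}, the first two terms of $N$ are $S_J(\ell)-S_J(\mu)$. Lemma \ref{lem:crit} now forces $d\mid\kappa$. Hence $j=1$, and $\kappa=ud$ with $0<u<n$.

Let $h_s$ be the complete symmetric polynomial of degree $s$ in $x_1^d,\dots,x_r^d$. Expand in powers of $x_{r+1}$, and put $A=N/V$. Then
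\[ V^{(0)}=h_{n-1},\qquad N^{(0)}=A^{(0)}h_{n-1},\qquad N^{(\kappa)}=-A^{(0)}h_{n-1-u}. \]
Here $A^{(0)}\doteq S_J(d\rho)$ is prime to $V^{(0)}$. Lemma \ref{lem:eis} gives $V^{(\kappa)}\equiv-h_{n-1-u}$ modulo $h_{n-1}$. For reasons of degree this is an equality.

So $x_1^{(n-1-u)d}x_{r+1}^{ud}$ has coefficient $-1$ in $V$, while $x_1^{(n-1-u)d}x_2^{ud}$ has coefficient $1$. But $V$ is symmetric in $x_2,\dots,x_{r+1}$, being $W$-stable and monic in $x_1$. This again contradicts $\chr K\neq2$. \qed

\section{Exceptional faces}\label{sec:exc}

We prove Proposition \ref{prop:exc}. Let $k=3$ in type $A_3$ and $k=1$ in type $D_4$. Then $J=I\setminus k$ is exceptional. We expand along $k$.

If the proposition fails, then $f=UV$ with neither $U_J$ nor $V_J$ a unit. By \eqref{eq:moore}, both vanish where the three $z$'s of that formula coincide. Suppose that $N^{(s)}=0$ for $0<s<\kappa$. Apply Lemma \ref{lem:eis} to $A=S(\rho)U$ and $B=V$, noting that $S_J(\rho)$ divides every coefficient of $A$. We find that
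\begin{equation}\label{eq:van}
N^{(\kappa)}/S_J(\rho)\ \text{ vanishes where the three $z$'s coincide.}
\end{equation}

\subsection{Type $A_3$}
Here $\ell=(p,1,0,-c)$. The weights in the sum formula are $(p-c,1,0,0)$ and, if $c=p$, also $(p,0,0,1-p)$. They are singular, so $N=S(\ell)$ and we may take $\kappa=c$.

At $x_1=x_2=x_3=1$, the quotient in \eqref{eq:van} equals $\pm(p-1)(c+1)(p+c)/2$. This is non-zero if $c\leq p-2$.

Let $c\geq p-1$, and let $F$ be an irreducible factor of $f$ such that $F_J$ is not a unit. If $F$ had degree less than $c$ in $x_4$, Lemma \ref{lem:eis} would give $F_J\mid F$. Then $F$ would be one of the linear forms in \eqref{eq:moore}, and $s_3F\neq F$ would carry the same mark at node $1$. This is impossible. Since $f$ has degree $p+c-3<2c$ in $x_4$, there is only one such $F$.

\subsection{Type $D_4$}
Here $\ell=(p+1,p,1,0)$. The only regular weights in the sum formula are $(p,p-1,1,0)$ and $(p-1,p,-1,0)$, and their contributions cancel. So $N=S(\ell)$.

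Put $z_j=x_j+x_j^{-1}$, and define $T$ by $T(x+x^{-1})=x^{p+1}+x^{-p-1}$. Then $N=\det(T(z_j),z_j^p,z_j,1)$, and
\[ N^{(1)}\doteq\det\bigl(T(z_j),z_j,1\bigr)_{j=2,3,4}. \]
At $z_2=z_3=z_4=z$, the quotient in \eqref{eq:van} with $\kappa=1$ is a unit times $T''(z)$. Since $T=z^{p+1}-z^{p-1}+\cdots$, we have $T''=-2z^{p-3}+\cdots\neq0$. This contradicts \eqref{eq:van}. \qed

\section{Passage to the simply connected torus}\label{sec:sc}

It remains to deduce Theorem \ref{thm:main} from Theorem \ref{thm:adj}. The exceptional diagrams were dealt with in \eqref{eq:moore}. In the other cases let $F=C(\lambda)$, or $F=\psi^nC(\lambda)$ if $\chr K=0$. By Theorem \ref{thm:adj} and Lemma \ref{lem:scale}, $F$ is irreducible in $K[Q]$.

The group $\Gamma=\operatorname{Hom}(P/Q,K^\times)$ permutes the irreducible factors of $F$ in $K[P]$ transitively, because $K[P]^\Gamma$ is purely inseparable over $K[Q]$. Let $J$ be a proper subdiagram with at most two nodes. Pairing with a neighbouring simple root, and then with those of $J$, shows that $P\cap\R J=\Z J$. So $\Gamma$ acts by scalars on the $J$-face of any factor of $F$. If $F_J$ has a simple irreducible factor, it follows that $F$ has only one irreducible factor in $K[P]$, and that this has multiplicity one.

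A single node $J$ has this property, unless $\chr K=p$ and all the marks of $C(\lambda)$ are at nodes with label $p$. In that case all labels are $1$ or $p$, and both occur. If $r\geq3$, take adjacent nodes with labels $p$ and $1$. Their face is irreducible by Proposition \ref{prop:two}.

We are left with type $A_2$ and, up to duality, labels $(p,1)$. By Section \ref{sec:two}, the curve $f=0$ is given by $x(x-1)^{p-1}=y(y-1)^{p-1}$ with the diagonal removed. Putting $t=(y-1)/(x-1)$, we find that its function field is $K(t)$, with
\[ y=(1-t)^{1-p},\qquad x=t^{p-1}y. \]
The ring $K[P]$ is obtained from $K[Q]$ by adjoining a cube root of $xy$. On the curve $xy=\bigl(t/(1-t)^2\bigr)^{p-1}$, which is a cube exactly when $3\mid p-1$. So $f$ has three factors in that case, and is irreducible otherwise. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
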